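\documentclass[aps,prd,amsmath,amsfonts,eqsecnum]{revtex4}
\usepackage{bm}
\newcommand{\e}{\varepsilon}
\newcommand{\x}{{\bf x}}
\newcommand{\vv}{{\bf v}}
\newcommand{\uu}{{\bf u}}
\newcommand{\w}{{\bf w}}
\newcommand{\g}{{\bf g}}
\newcommand{\ba}{{\bf a}}
\newcommand{\bd}{{\bf d}}
\newcommand{\bs}{{\bf s}}
\newcommand{\sg}{{\bm\sigma}}
\newcommand{\z}{\hat{\bf z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Q}{{\cal Q}}
\newcommand{\RR}{{\rm RR}}
\newcommand{\re}{\,{\rm Re}\,}
\newcommand{\im}{\,{\rm Im}\,}

\begin{document}

\title{Radiation reaction for binary systems with spinning bodies, to all orders in spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The gravitational radiation-reaction force and torque in a compact binary are known through second order in the spins. We derive both to all orders in the spins, at the leading post-Newtonian order of each power, for arbitrary masses, orbits, spin orientations and spin-induced multipole moments. For black holes the result is in closed form. It balances the fluxes of energy, angular momentum and linear momentum. The absence of a secular torque, found by Will at linear order in spin, does not extend to the higher odd orders: for a family of precessing orbits we obtain the gauge-invariant torque explicitly and find cubic and quintic terms. For black holes of any mass ratio we also find two further constants of the conservative motion, valid to all orders in spin in the same approximation, and we give their rates of change.
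\end{abstract}

\maketitle

\section{Introduction and Summary}

The influence of spin on gravitational radiation reaction has been worked out one power of the spin at a time. Will \cite{will} obtained the linear terms by integrating the post-Newtonian (PN) equations for fluid bodies. He found a spin-orbit correction to the force, and a torque that could be absorbed into the definition of the spins. Wang and Will \cite{wangwill} added the terms bilinear in the two spins and found a torque that could not be absorbed. Both results were rederived in the Hamiltonian formalism \cite{wszs}. Maia {\em et al.} \cite{maia1,maia2} completed the quadratic order by including self-spin and spin-induced quadrupole terms. Work in 2026 has remained at that order \cite{morras,aligned}. In particular, Morras \cite{morras} showed that omitting the quadratic torque had produced a spurious eccentricity in waveform models. Without spin, the force is known through 4.5PN order \cite{bft}.

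More is known about the conservative motion and the emitted waves. Vines and Steinhoff \cite{vs} summed the leading conservative interactions of two black holes to all orders in spin. Marsat \cite{marsat} computed the cubic energy flux, and Siemonsen, Steinhoff and Vines \cite{ssv} the flux to all orders, for circular orbits with aligned spins. Amplitude methods have been applied to radiation and its reaction, in part to all orders in spin, as expansions in $G$ about straight-line motion \cite{amplitudes}. Fluxes, however, do not determine the inspiral of a generic binary, because they do not say how the losses are shared between the orbit and the spins. That requires the force and the torque, which to our knowledge have not been given beyond quadratic order for general masses and orbits. We give them here at every order.

We set $G=1$ and $\e=1/c$, and, following Refs.~\cite{vs,ssv}, expand in $\e$ with the lengths $\ba_A={\bf S}_A/(m_Ac)$ held fixed. Let $m=m_1+m_2$, $X_A=m_A/m$, $\eta=X_1X_2$, $\mu=\eta m$, $\Delta=X_1-X_2$, and
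\begin{equation}
\ba=\ba_1+\ba_2,\quad \bd=\ba_1-\ba_2,\quad \bs=X_1\ba_1+X_2\ba_2,\quad \sg=X_2\ba_1+X_1\ba_2 .
\end{equation}
The separation $\x=\x_1-\x_2$ refers to the covariant spin supplementary condition, with $r=|\x|$ and $\vv=\dot\x$. The $l$th multipole moment of body $A$ is $\kappa_{Al}$ times that of a Kerr black hole, where $\kappa_{A0}=\kappa_{A1}=1$. We abbreviate $\kappa_A=\kappa_{A2}$ and define
\begin{equation}
\phi=m\sum_{k,l\ge0}\kappa_{1k}\kappa_{2l}\frac{(i\ba_1\cdot\nabla)^k}{k!}\frac{(i\ba_2\cdot\nabla)^l}{l!}\frac1r,\qquad U=\re\phi,\qquad \g=\nabla\phi .
\label{phi}
\end{equation}
For black holes with $r>|\ba_1|+|\ba_2|$ the series sums to $\phi=m/\varrho$, where $\varrho=\sqrt{\w\cdot\w}$ and $\w=\x+i\ba$. The known conservative equations take the form
\begin{equation}
\dot\vv=\re\left[\g+\e\,(2i\,\vv\times\g+\sg\times\dot\g)\right]+O(\e^2),\qquad
\dot\ba_A=-\e\frac{\mu}{m_A}\frac{\partial U}{\partial\ba_A}\times\ba_A+O(\e^2).
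\label{cons}
\end{equation}

Radiation reaction is governed by two tensors. Writing ${\bf p}\odot{\bf q}$ for the symmetric trace-free product $p^{\langle i}q^{j\rangle}$, they are
\begin{subequations}\label{IK}
\begin{align}
I&=\mu\,\x\odot\x-\sum_Am_A\kappa_A\,\ba_A\odot\ba_A-\tfrac43\e\mu\left[\x\odot(\sg\times\vv)+\sg\odot(\x\times\vv)\right],\\
K&=2\mu\,\x\odot\bd+2\e\mu\,\bs\odot(\bd\times\vv)\nonumber\\
&\quad-\tfrac43\e\mu\left[\Delta\,\x\odot(\x\times\vv)+\kappa_1\ba_1\odot(\ba_1\times\vv)-\kappa_2\ba_2\odot(\ba_2\times\vv)\right].
\end{align}
\end{subequations}
Their fifth time derivatives along the motion (\ref{cons}) define two matrices,
\begin{equation}
\E=\tfrac25\e^5I^{(5)},\qquad \B=\tfrac25\e^5K^{(5)},
\label{EB}
\end{equation}
and from these we form
\begin{equation}
{\bf f}=-\E\x-\B\bd,\qquad
{\bf N}=\tfrac23\left[\x\times\E\sg+\sg\times\E\x+\Delta\,\x\times\B\x+\kappa_1\ba_1\times\B\ba_1-\kappa_2\ba_2\times\B\ba_2\right]-\bd\times\B\bs .
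\label{fN}
\end{equation}
The main result is that the reaction acceleration is
\begin{equation}
\dot\vv_\RR={\bf f}+\e\left[\sg\times\dot{\bf f}+2\vv\times(\E\sg+\Delta\,\B\x)+\partial_t{\bf N}\right]+O(\e^7),
\label{force}
\end{equation}
where $\partial_t$ acts on $\E$ and $\B$ only, and that the reaction torque is
\begin{align}
\dot{\bf S}_{1,\RR}&={\bf h}_1\times\ba_1+O(\e^7),\nonumber\\
{\bf h}_1&=-m_1\kappa_1\E\ba_1+\mu\B\x+\e\mu\Big\{\tfrac16X_2\left[4\E(\vv\times\x)+(\E\x)\times\vv\right]+\tfrac23\kappa_1\left[\B(\vv\times\ba_1)+(\B\ba_1)\times\vv\right]\nonumber\\
&\hspace{9em}-X_1\B(\vv\times\bd)-\left[\B(\bs+\tfrac12X_2\bd)\right]\times\vv\Big\}.
\label{torque}
\end{align}
The torque on body 2 follows by exchanging labels, which reverses $\x$, $\vv$ and $\bd$. No expansion in $\ba_A/r$ has been made. Although $I$ and $K$ are only quadratic in the spins, their derivatives contain every power.

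Terms even in the spins occur at order $\e^5$, and odd terms at order $\e^6$. For rapidly spinning compact bodies, the force with $n$ spins is therefore of $(n+5/2)$PN order for even $n$ and of $(n+3)$PN order for odd $n$. Will's term is $n=1$, which is 3.5PN in his counting and 4PN in this one. The terms with $n\ge3$ are new. From $n=3$ onward they include the radiation from the precessing quadrupole of each body, an effect that Will anticipated and that calculations with aligned spins cannot detect.

Two further results follow. The first concerns the spins. Consider identical black holes in a circular orbit of frequency $\omega$, with dimensionless spins $\chi$ tilted by an angle $\theta$ from the orbital axis in opposite directions. With $c=1$, $V=(m\omega)^{1/3}$ and $\chi_z=\chi\cos\theta$, radiation reaction changes the tilt at the average rate
\begin{equation}
\langle\dot\theta\rangle=\frac{\chi\sin\theta}{24m}V^{11}\left[1-\frac{131}{30}\chi_zV^3+\chi_z^2V^4-\frac{27}{10}\chi_z^3V^7\right].
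\label{tilt}
\end{equation}
Each term has relative corrections $O(V^2)$, and the series terminates. The first term is known \cite{maia2,morras}. The second and fourth show that torques odd in the spins have physical effects, even though the linear one does not.

The second result is that, for black holes of any mass ratio, Eqs.~(\ref{cons}) have two constants of motion besides energy and angular momentum. We give them in Eqs.~(\ref{LC}), and their evolution in Eqs.~(\ref{LCdot}).

We obtain only the leading PN term at each order in spin. PN corrections to the lower orders in spin, tidal deformations and horizon absorption are separate effects that we do not compute. Some of them are larger than the cubic terms in an astrophysical binary.

Section \ref{sec:cons} puts the conservative motion in a convenient Hamiltonian form. Section \ref{sec:rr} derives the force and torque and their consequences. The Appendices contain the multipole moments, an explicit scheme for their time derivatives, the proof of the new conservation laws, and comparisons with known limits.

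\section{Conservative equations of motion}
\label{sec:cons}

\subsection{Foundations}

Each body is represented by a world line that carries a mass, a spin of fixed magnitude, and the multipole moments induced by that spin \cite{levi}. In its rest frame, its linearized stress-energy tensor is $T^{00}=c^2\rho_A$, $T^{0i}=c^2j_A^i$, $T^{ij}=0$. For any test function $F$,
\begin{subequations}\label{source}
\begin{align}
\int\rho_AF\,d^3y&=m_A\sum_{l\ {\rm even}}\frac{\kappa_{Al}}{l!}(i\ba_A\cdot\nabla)^lF(\x_A),\\
\int{\bf j}_AF\,d^3y&=\frac{m_A}2\sum_{l\ {\rm odd}}\frac{\kappa_{Al}}{l!}(i\ba_A\cdot\nabla)^{l-1}\,\ba_A\times\nabla F(\x_A).
\end{align}
\end{subequations}
For black holes this is Eq.~(33) of Ref.~\cite{ssv}.

Three facts fix the power counting. First, for a uniformly moving body, $T^{\mu\nu}/c^2$ depends on $c$ only through $\vv_A/c$. Second, every nonlinear gravitational correction carries an extra factor $m/(rc^2)=O(\e^2)$. Third, conservative torques are $O(1)$ while ${\bf S}_A=m_A\ba_A/\e$, so that $\dot\ba_A=O(\e)$. Linearized sources therefore suffice through relative order $\e$. The spins may be held constant in terms of that order, but not in the leading terms. Reversing both $\e$ and the $\ba_A$ leaves the ${\bf S}_A$ and $c^2$ unchanged, which explains the alternation of even and odd powers of spin. Throughout, equalities hold up to relative order $\e^2$.

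For black holes the conservative Lagrangian is \cite{vs,ssv}
\begin{equation}
L=\sum_A\left[\tfrac12m_Av_A^2+\tfrac12\e m_A\,\ba_A\cdot(\vv_A\times\dot\vv_A)+{\bf S}_A\cdot{\bm\Omega}_A\right]+\mu\,(U+\e\,\vv\cdot{\bf A}),
\label{lag}
\end{equation}
which is Eq.~(46) of Ref.~\cite{ssv}. Here ${\bf S}_A$ is the canonical spin, ${\bm\Omega}_A$ is the angular velocity of the body frame, and
\begin{equation}
{\bf A}=\int_{-1}^1d\tau\;\ba\times\nabla\,e^{i\tau\ba\cdot\nabla}\frac mr,\qquad \nabla\times{\bf A}=-2\im\g .
\label{curlA}
\end{equation}
The curl follows from $\nabla^2(1/r)=0$. The interaction is bilinear in the two sources (\ref{source}). For general bodies, then, its part of degree $(k,l)$ in $(\ba_1,\ba_2)$ is multiplied by $\kappa_{1k}\kappa_{2l}$. This gives Eq.~(\ref{phi}) and preserves the relation between $\nabla\times{\bf A}$ and $\g$.

\subsection{System center of mass and relative coordinates}
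\label{sec:cm}

The shift ${\bf q}_A=\x_A+\frac12\e\,\vv_A\times\ba_A$ removes the accelerations from Eq.~(\ref{lag}). The variables ${\bf q}_A$, their momenta ${\bf p}_A$, and the spins are then canonical, with $\{S_A^i,S_A^j\}=\epsilon^{ijk}S_A^k$. Put
\[
{\bf q}={\bf q}_1-{\bf q}_2,\quad {\bf p}=X_2{\bf p}_1-X_1{\bf p}_2,\quad {\bf Y}=X_1{\bf q}_1+X_2{\bf q}_2,\quad {\bf P}={\bf p}_1+{\bf p}_2 .
\]
The separation is $\x={\bf q}-\frac12\e\,({\bf p}\times\sg/\mu+{\bf P}\times\bd/m)$.

The canonical transformation generated by $\e\,{\bf P}\cdot({\bf p}\times\bd)/2m$ absorbs the last term into ${\bf q}$. It also adds $\e\,{\bf p}\times\bd/2m$ to ${\bf Y}$ and rotates the spins through angles $O(\e^2P)$. We use the transformed variables from now on. In them,
\begin{equation}
H=\frac{P^2}{2m}+\mu\left(\tfrac12u^2-U\right),\qquad \x={\bf q}-\frac{\e}{2\mu}{\bf p}\times\sg,\qquad \uu=\frac{\bf p}{\mu}-\e{\bf A}.
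\label{ham}
\end{equation}
In the frame ${\bf Y}={\bf P}=0$, the center-of-mass vector ${\bf G}=\sum_Am_A(\x_A+\e\,\vv_A\times\ba_A)$ vanishes, and
\begin{equation}
\x_1=X_2\x-\e\eta\,\vv\times\bd,\qquad \x_2=-X_1\x-\e\eta\,\vv\times\bd .
\label{cm}
\end{equation}

\subsection{Equations of motion and spin precession}

The definitions (\ref{ham}) give
\[
\mu\{x^i,u^j\}=\delta^{ij},\qquad \mu\{x^i,x^j\}=\e\,\epsilon^{ijk}\sigma^k,\qquad \mu\{u^i,u^j\}=\e\,\epsilon^{ijk}(\nabla\times{\bf A})^k .
\]
The brackets of $\x$ and $\uu$ with $\ba_A$ are $O(\e^2)$. Any Hamiltonian ${\cal H}(\x,\uu,\ba_A,t)$ therefore generates
\begin{subequations}\label{flow}
\begin{align}
\mu\dot\x&=\partial_\uu{\cal H}+\e\,\partial_\x{\cal H}\times\sg,\\
\mu\dot\uu&=-\partial_\x{\cal H}-2\e\,\partial_\uu{\cal H}\times\im\g,\\
\dot{\bf S}_A&=\left[\frac{\partial{\cal H}}{\partial\ba_A}-\frac{\e\mu}{2m_A}\,\partial_\x{\cal H}\times\uu-\e\,\frac{\partial A^i}{\partial\ba_A}\frac{\partial{\cal H}}{\partial u^i}\right]\times\ba_A .
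\label{flowS}
\end{align}
\end{subequations}
The quantity in square brackets is the derivative of ${\cal H}$ with respect to $\ba_A$ at fixed ${\bf q}$ and ${\bf p}$.

Setting ${\cal H}=H$ and eliminating $\uu=\vv-\e\,\sg\times\re\g$ gives Eqs.~(\ref{cons}). For black holes $\partial U/\partial\ba_A=-\im\g$, and the equations for $\x$, $\ba$ and $\uu$ combine into
\begin{equation}
\dot\w=\uu+\e\,\sg\times\bar\g,\qquad \dot\uu=\re\g-2\e\,\uu\times\im\g,\qquad \g=-m\w/\varrho^3,
\label{bh}
\end{equation}
where a bar denotes complex conjugation.

We will need circular orbits in the plane perpendicular to $\z$, with $\ba=a\z$ and $\sg=\sigma\z$. On them $\varrho=R\equiv\sqrt{r^2-a^2}$ for black holes, and Eq.~(\ref{cons}) gives
\begin{equation}
\omega^2=\frac m{R^3}\left[1-\e\omega(2a+\sigma)\right].
\label{kepler}
\end{equation}

\subsection{Conserved quantities}

The energy $H$ and the angular momentum ${\bf J}={\bf q}\times{\bf p}+{\bf S}_1+{\bf S}_2$ are conserved. Appendix \ref{app:const} shows that, for black holes, so are
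\begin{subequations}\label{LC}
\begin{align}
\Lambda&=\ba\cdot(\x\times\uu)-\e\im\left[\phi\,(2\ba-\sg)\cdot\w\right],\\
C&=(\w\times\uu)\cdot(\bar\w\times\uu)-2\im(\phi\,\ba\cdot\w)-2\e\re\left[\phi\,(2\ba-\sg)\cdot(\w\times\uu)\right].
\end{align}
\end{subequations}
More precisely, their time derivatives are $O(\e^2)$ for all masses and spins.

At lowest order, $\Lambda$ is the effective-spin constant of Damour and Racine \cite{racine}, and $C$ is the squared orbital angular momentum per unit reduced mass. At $\e=0$, $C$ is the separation constant of Euler's two-center problem with imaginary separation, which is the Newtonian analogue of Carter's constant \cite{willcarter}. Perturbative constants for comparable masses were known through quadratic order in spin \cite{tanay}. Related results exist for scattering, and for test bodies in Kerr spacetime and its electromagnetic analogue \cite{hidden}. We make no claim about higher orders in $\e$. In the fully relativistic test-body problem, the analogous constants fail at fifth order in the spin \cite{ramond}.

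\section{Radiation-reaction equations of motion}
\label{sec:rr}

\subsection{Equation of motion}

A system much smaller than the wavelength couples to the radiation field through its mass and current multipole moments $I^L$ and $J^L$, whatever its internal constitution \cite{ross}. Eliminating that field with retarded boundary conditions gives a nonconservative action \cite{galley}, whose quadrupole part is Eq.~(2.9) of Ref.~\cite{maia2}. It amounts to adding to the Hamiltonian
\begin{equation}
H_\RR=\frac1{5c^5}I^{ij}\,I^{(5)}_{ij}(t)+\frac{16}{45c^7}J^{ij}\,J^{(5)}_{ij}(t).
\label{HRR0}
\end{equation}
The undifferentiated moments are functions on phase space. The differentiated moments are treated as given functions of time when brackets are taken, and are then evaluated on the conservative motion. This is the Burke--Thorne gauge.

The terms of multipole order $l$ carry the factors $c^{-2l-1}$ (mass) and $c^{-2l-3}$ (current). At fixed $\ba_A$ we have $I^L=O(1)$ and $J^L=O(c)$, so both are $O(\e^{2l+1})$. The two quadrupoles thus enter at the same order. All higher moments, and all nonlinear effects including tails, are $O(\e^7)$ or smaller. It remains to find $I$ and $K\equiv4J/(3c)$ through order $\e$.

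Appendix \ref{app:mom} does this for arbitrary spins. With ${\bf z}_A=\x_A+i\ba_A$, the result is
\begin{equation}
\Q\equiv I+iK=\sum_Am_A\left\{{\bf z}_A\odot\left({\bf z}_A+\tfrac43i\e\,{\bf z}_A\times\vv_A\right)-(\kappa_A-1)\,\ba_A\odot\left(\ba_A+\tfrac43i\e\,\ba_A\times\vv_A\right)\right\}.
\label{Q}
\end{equation}
For black holes this is the point-mass expression with each position displaced by $i\ba_A$, in the manner of Newman and Janis \cite{nj}. Its individual terms are known from calculations at low order in spin \cite{kidder,prr}. The essential point is that there are no others.

Radiation reaction makes ${\bf Y}$ and ${\bf P}$ nonzero, but only at reaction order. They commute with the relative variables and are absent from the relative part of $H$. In $H_\RR$ they would produce only terms quadratic in the reaction. For the relative motion we may therefore set them to zero. Substituting Eq.~(\ref{cm}) into Eq.~(\ref{Q}) then gives Eqs.~(\ref{IK}).

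With a colon denoting double contraction, Eq.~(\ref{HRR0}) reads $H_\RR=\frac12(I\!:\!\E+K\!:\!\B)$. We replace $\vv$ by $\uu$ in the terms of order $\e$, and use the identity $[{\bf b}\odot({\bf b}'\times\uu)]\!:\!\E=-\uu\cdot({\bf b}'\times\E{\bf b})$. This gives
\begin{equation}
H_\RR=\mu\left(\tfrac12\x\cdot\E\x+\x\cdot\B\bd+\e\,\uu\cdot{\bf N}\right)-\tfrac12\sum_Am_A\kappa_A\,\ba_A\cdot\E\ba_A .
\label{HRR}
\end{equation}
Since $\partial_\uu H_\RR$ is of relative order $\e$, Eqs.~(\ref{flow}) yield
\begin{equation}
\dot\x_\RR=\e\,({\bf N}+\sg\times{\bf f}),\qquad \dot\uu_\RR={\bf f}-\e\nabla(\uu\cdot{\bf N}).
\label{first}
\end{equation}

The velocity is now $\vv=\uu+\e\,\sg\times\re\g+\dot\x_\RR$. The conservative acceleration depends on $\uu$ only at order $\e$, so eliminating $\uu$ from it produces no reaction terms at the order retained. Hence
\[
\dot\vv_\RR=\dot\uu_\RR+\frac{d}{dt}\dot\x_\RR={\bf f}+\e\left[\sg\times\dot{\bf f}+\partial_t{\bf N}-\vv\times(\nabla\times{\bf N})\right].
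\]
Because $\E$ and $\B$ are trace-free,
\[
\nabla\times(\x\times\E\sg)=-2\E\sg,\qquad \nabla\times(\sg\times\E\x)=-\E\sg,\qquad \nabla\times(\x\times\B\x)=-3\B\x .
\]
Thus $\nabla\times{\bf N}=-2(\E\sg+\Delta\,\B\x)$, which establishes Eq.~(\ref{force}). Appendix \ref{app:der} reduces $\E$ and $\B$ to algebraic functions of $\x$, $\vv$ and the spins.

\subsection{Spin precession}

Inserting Eq.~(\ref{HRR}) into Eq.~(\ref{flowS}) gives
\[
{\bf h}_1=-m_1\kappa_1\E\ba_1+\mu\B\x+\e\mu\left[\frac{\partial(\vv\cdot{\bf N})}{\partial\ba_1}+\tfrac12X_2\,{\bf f}\times\vv\right].
\]
From Eq.~(\ref{fN}),
\[
\frac{\partial(\vv\cdot{\bf N})}{\partial\ba_1}=\tfrac23X_2\left[\E(\vv\times\x)+(\E\x)\times\vv\right]+\tfrac23\kappa_1\left[\B(\vv\times\ba_1)+(\B\ba_1)\times\vv\right]-X_1\B(\vv\times\bd)-(\B\bs)\times\vv .
\]
Combining the two establishes Eq.~(\ref{torque}). The torque preserves the spin magnitudes at every order.

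At linear order in spin, ${\bf h}_1$ is evaluated on a Kepler orbit with zero spins. It is an axial vector built from $\x$ and $\vv$, so it is parallel to $\x\times\vv$. Under $\vv\to-\vv$, $\E$ is then odd and $\B$ is even, so ${\bf h}_1$ is even. It follows that ${\bf h}_1=\dot r\,F\,\x\times\vv$, where $F$ is a function of $r$ and the two Kepler constants $H$ and $|\x\times\vv|$. This is a total time derivative, and a small rotation of ${\bf S}_1$ removes it. We have recovered Will's null result.

Next consider the terms of order $\e^5$, in which the spins are constant. Let $\simeq$ denote equality up to a total time derivative. We have $\E\ba_1\simeq0$, $K=2\mu\,\x\odot\bd$, and $x^ix^{(5)j}\simeq\frac12(\ddot x^i\dddot x^j-\dddot x^i\ddot x^j)$. To all even orders in spin, therefore,
\begin{equation}
\dot{\bf S}_{1,\RR}\simeq\tfrac13\e^5\mu^2\left[(\ddot\x\times\dddot\x)\times\bd\right]\times\ba_1,\qquad \ddot\x=\nabla U .
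\end{equation}
For $U=m/r$ this reproduces Eq.~(3.18) of Ref.~\cite{maia2}. The sign of the $\kappa_1$ term in the unaveraged torque agrees with the correction made in Ref.~\cite{morras}.

It remains to decide whether the higher odd terms are physical. A nonzero average torque is not enough by itself, because a change of variables can move terms between the reaction torque and the conservative one \cite{morras}. We therefore look at a spin variable that the conservative motion leaves constant.

Take two identical black holes, so that $\mu=m/4$, $\Delta=0$ and $\bs=\sg=\ba/2$. Let $\ba=a\z$, and let $\x$, $\vv$ and $\bd$ lie in the plane perpendicular to $\z$. This is the ``hangup kick'' configuration \cite{hangup}. It is preserved by the full equations, because it is the fixed set of a rotation by $\pi$ about $\z$ combined with exchange of the bodies.

Let $\varphi$ and $\psi$ be the azimuths of $\x$ and $\bd$. The angle $\psi$ is conjugate to $S=S_1^z+S_2^z=ma/2\e$. Since $H$ depends on the spins only through $\ba$, the quantity $S$ is conserved, and
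\begin{equation}
\dot S=-\partial_\psi H_\RR=-\tfrac15\e^5\left(\partial_\psi I\!:\!I^{(5)}+\partial_\psi K\!:\!K^{(5)}\right).
\label{Sdot}
\end{equation}
A local change of variables at reaction order adds only a total time derivative to this rate. Its average is therefore gauge invariant.

For a circular orbit put $\alpha=\e a\omega$. Equation (\ref{cons}) gives $\dot\psi=-\frac12\alpha\omega$, and Eq.~(\ref{kepler}) gives
\begin{equation}
r^2=a^2+(m/\omega^2)^{2/3}\left(1-\tfrac53\alpha\right).
\label{rcirc}
\end{equation}
The first term in Eq.~(\ref{Sdot}) oscillates with phase $2(\varphi-\psi)$ and averages to zero.

For the second term, we use $\ba\times\vv=-a\omega\x$ and $\bd\times\vv=\omega(\bd\cdot\x)\z$ to find
\begin{align}
K&=\mu\left\{2\,\x\odot\bd+\tfrac13\e\left[\ba\odot(\bd\times\vv)-2\,\bd\odot(\ba\times\vv)\right]\right\}\nonumber\\
&=\mu rd\left[\left(1+\tfrac13\alpha\right)\mathsf M(\varphi+\psi)-\cos(\varphi-\psi)\,\z\odot\z\right].
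\end{align}
Here $\mathsf M(\vartheta)$ is the in-plane matrix with $\mathsf M^{11}=-\mathsf M^{22}=\cos\vartheta$ and $\mathsf M^{12}=\mathsf M^{21}=\sin\vartheta$. The tensors $\mathsf M$ and $\z\odot\z$ are orthogonal, with squared norms $2$ and $2/3$. Consequently,
\begin{align}
\langle\dot S\rangle&=-\tfrac15\e^5\mu^2r^2d^2\left[2\left(1+\tfrac23\alpha\right)(\omega+\dot\psi)^5-\tfrac13(\omega-\dot\psi)^5\right]\nonumber\\
&=-\tfrac13\e^5\mu^2r^2d^2\omega^5\left(1-\tfrac{27}{10}\alpha\right).
\end{align}
We now set $c=1$, $a=m\chi\cos\theta$ and $d=m\chi\sin\theta$, and insert Eq.~(\ref{rcirc}). The result is Eq.~(\ref{tilt}).

\subsection{Comparison with fluxes of energy, angular momentum and momentum}

Any quantity $F$ that is conserved in the absence of radiation obeys
\begin{equation}
\dot F=\{F,H_\RR\}=\tfrac15\e^5\re\left[\{F,\bar\Q\}\!:\!\Q^{(5)}\right].
\label{master}
\end{equation}
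For the energy, $\{H,\Q\}=-\dot\Q$. Two integrations by parts give
\begin{equation}
\frac d{dt}\left[H+\tfrac15\e^5\re\left(\bar\Q^{(1)}\!:\!\Q^{(4)}-\bar\Q^{(2)}\!:\!\Q^{(3)}\right)\right]=-\tfrac15\e^5\,\bar\Q^{(3)}\!:\!\Q^{(3)}\equiv-{\cal F}.
\label{Edot}
\end{equation}
The angular momentum generates rotations, so that $\{J^i,\Q^{jk}\}=\epsilon^{ijl}\Q^{lk}+\epsilon^{ikl}\Q^{jl}$. Hence
\begin{equation}
\dot J^i\simeq-\tfrac25\e^5\epsilon^{ijk}\re\left(\bar\Q^{(2)}_{jl}\Q^{(3)}_{kl}\right).
\label{Jdot}
\end{equation}

For the momentum we need Eq.~(\ref{Q}) in a general frame. Translate both bodies by an infinitesimal vector ${\bf e}$. In the resulting terms of order $\e$, split $\sum_Am_Az_A^iv_A^j$ into its symmetric trace-free part, which is $\frac12\dot\Q^{ij}$, and its antisymmetric part. The trace drops out, leaving
\begin{equation}
\delta\Q^{ij}=2e^{\langle i}({\bf G}+i\e{\bf J})^{j\rangle}+\tfrac23i\e\,e^k\epsilon^{kl\langle i}\dot\Q^{j\rangle l}.
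\end{equation}
With ${\bf G}=0$ and ${\bf J}$ constant, the first term contributes a total derivative to ${\bf e}\cdot\dot{\bf P}=-\delta H_\RR$. The second gives
\begin{equation}
\dot P^i\simeq-\tfrac4{15}\e^6\epsilon^{ijk}I^{(3)}_{jl}K^{(3)}_{kl}.
\label{Pdot}
\end{equation}

On restoring $K=4J/(3c)$, the right-hand sides of Eqs.~(\ref{Edot}), (\ref{Jdot}) and (\ref{Pdot}) become minus Thorne's fluxes at infinity \cite{thorne}, whose remaining terms are $O(\e^7)$. All three balance laws thus hold to all orders in spin. The last one also tests the terms of order $\e$ in Eq.~(\ref{Q}).

The terms of Eqs.~(\ref{IK}) that are linear in spin are Kidder's moments \cite{kidder}. Energy and angular momentum balance fix the spin-orbit force up to coordinate freedom \cite{zengwill}. The linear part of Eq.~(\ref{force}) is therefore Will's force in different coordinates. Appendix \ref{app:check} makes a direct comparison.

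\subsection{Evolution of the additional constants}

The fluxes do not determine the evolution of $\Lambda$ and $C$, but the force and torque do. For black holes, the leading part of Eq.~(\ref{torque}) gives
\begin{equation}
\dot\ba_\RR=\e\left[\ba_1\times\E\ba_1+\ba_2\times\E\ba_2+(\B\x)\times(X_2\ba_1-X_1\ba_2)\right].
\end{equation}
Put $\dot\w_\RR=\dot\x_\RR+i\dot\ba_\RR$, which is of order $\e$ relative to ${\bf f}$. The chain rule applied to Eqs.~(\ref{LC}) then gives
\begin{subequations}\label{LCdot}
\begin{align}
\dot\Lambda&=\dot\uu_\RR\cdot(\ba\times\x)+\uu\cdot(\dot\ba_\RR\times\x+\ba\times\dot\x_\RR),\\
\dot C&=2\re\left[(\bar\w\times\uu)\cdot(\w\times\dot\uu_\RR+\dot\w_\RR\times\uu)\right]-2\e\re\left[\phi\,(2\ba-\sg)\cdot(\w\times{\bf f})\right]\nonumber\\
&\quad-2\im\left[\phi\,(\w\cdot\dot\ba_\RR+\ba\cdot\dot\w_\RR)+(\ba\cdot\w)\,\g\cdot\dot\w_\RR\right],
\end{align}
\end{subequations}
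with $\dot\x_\RR$ and $\dot\uu_\RR$ taken from Eq.~(\ref{first}). As with $S$, the averages of these rates over bound orbits are gauge invariant. Appendix \ref{app:check} evaluates the test-mass limit for slightly inclined orbits.

\section{Conclusions}

We have extended the leading radiation-reaction force and torque from second order to all orders in the spins. The extension is possible because, through relative order $1/c$, the only moments that radiate are the two quadrupoles, and these terminate at second order in spin. The higher moments of the bodies act only through the conservative motion, which can be summed for black holes.

The equations require no orbital averaging and apply to bound and unbound orbits. They show that the vanishing of the secular spin-orbit torque is special to linear order. For black holes, they also give the evolution of two constants that the flux-balance laws leave undetermined. The next order in $1/c$ will involve octupole radiation and nonlinear gravitational interactions, and is left open.

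\appendix

\section{Multipole moments}
\label{app:mom}

Boosting the source (\ref{source}) to velocity $\vv$, and omitting body labels, we have
\[
\Sigma\equiv\frac{T^{00}+T^{kk}}{c^2}=\rho+4\e\,\vv\cdot{\bf j},\qquad \frac{T^{0i}}{c^2}=j^i+\e\rho v^i,\qquad \frac{T^{ij}}{c^2}=2\e\,v^{(i}j^{j)} .
\]
The quadrupole moments of linearized theory \cite{thorne,di} then reduce to
\begin{subequations}\label{DI}
\begin{align}
I^{ij}&=\int y^{\langle ij\rangle}(\rho+4\e\,\vv\cdot{\bf j})\,d^3y-\frac{20}{21}\e\frac d{dt}\int y^{\langle ijk\rangle}j^k\,d^3y,\\
K^{ij}&=\frac43\int y^{\langle i}\left[{\bf y}\times({\bf j}+\e\rho\vv)\right]^{j\rangle}d^3y .
\end{align}
\end{subequations}
Each omitted term contains at least two factors of $\vv/c$ or $\partial_t/c$.

The weights in Eqs.~(\ref{DI}) are polynomials of degree at most three, so body moments with $l>3$ do not contribute. The current octupole could contribute only to $\int y^{\langle ijk\rangle}j^k\,d^3y$. It would give a symmetric tensor built from one Levi-Civita symbol and the single vector $\ba$, and any such tensor vanishes.

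For a body at $\x$, the remaining integrals are
\begin{gather*}
\int{\bf y}\odot{\bf y}\,\rho\,d^3y=m\,(\x\odot\x-\kappa\,\ba\odot\ba),\qquad
\int{\bf y}\odot{\bf y}\;\vv\cdot{\bf j}\,d^3y=m\,\x\odot(\vv\times\ba),\\
\int y^{\langle ijk\rangle}j^k\,d^3y=\tfrac75m\,[\x\odot(\x\times\ba)]^{ij},\qquad
\int{\bf y}\odot({\bf y}\times{\bf j})\,d^3y=\tfrac32m\,\x\odot\ba,\\
\int{\bf y}\odot({\bf y}\times\vv)\,\rho\,d^3y=m\left[\x\odot(\x\times\vv)-\kappa\,\ba\odot(\ba\times\vv)\right].
\end{gather*}
The part of $I$ linear in spin is therefore $\e m[\frac83\x\odot(\vv\times\ba)-\frac43\vv\odot(\x\times\ba)]$. Using the identity
\[
\x\odot(\vv\times\ba)+\vv\odot(\ba\times\x)+\ba\odot(\x\times\vv)=0,
\]
we obtain
\begin{align*}
I/m&=\x\odot\x-\kappa\,\ba\odot\ba-\tfrac43\e\left[\x\odot(\ba\times\vv)+\ba\odot(\x\times\vv)\right],\\
K/m&=2\,\x\odot\ba+\tfrac43\e\left[\x\odot(\x\times\vv)-\kappa\,\ba\odot(\ba\times\vv)\right].
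\end{align*}
Summed over the bodies, these are the real and imaginary parts of Eq.~(\ref{Q}).

\section{Time derivatives of the moments}
\label{app:der}

In this appendix a superscript $(n)$ denotes the $n$th time derivative along the conservative motion. For black holes put $y=\w\cdot\w$ and $\gamma=m\,y^{-3/2}$, so that $\g=-\gamma\w$ and $y\dot\gamma=-\frac32\gamma\dot y$. Leibniz's rule and Eqs.~(\ref{cons}) give
\begin{align}
y^{(n)}&=\sum_{k=0}^n\binom nk\w^{(k)}\cdot\w^{(n-k)},\qquad
\g^{(n)}=-\sum_{k=0}^n\binom nk\gamma^{(k)}\w^{(n-k)},\nonumber\\
\gamma^{(n+1)}&=-\frac1y\sum_{k=0}^n\left[\binom n{k+1}+\frac32\binom nk\right]y^{(k+1)}\gamma^{(n-k)},\nonumber\\
\ba_A^{(n+1)}&=\e\frac\mu{m_A}\im\g^{(n)}\times\ba_A,\nonumber\\
\x^{(n+2)}&=\re\left[\g^{(n)}+\e\,\sg\times\g^{(n+1)}+2i\e\sum_{k=0}^n\binom nk\x^{(k+1)}\times\g^{(n-k)}\right].
\end{align}
Starting from $\x$, $\vv$ and the $\ba_A$, each right-hand side involves only quantities already found. Derivatives through $\x^{(6)}$ suffice for Eqs.~(\ref{force}) and (\ref{torque}). For other bodies, $\g^{(n)}$ and the derivatives of the spins follow from Eqs.~(\ref{phi}) and (\ref{cons}) by the chain rule.

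\section{Conservation of $\Lambda$ and $C$}
\label{app:const}

Let ${\bf L}=\w\times\uu$, and let $\Lambda_0$ and $C_0$ be the parts of Eqs.~(\ref{LC}) with no explicit $\e$. Since $\w\times\bar\w=2i\,\ba\times\x$, they can be written
\[
\Lambda_0=\frac1{2i}\uu\cdot(\w\times\bar\w),\qquad C_0={\bf L}\cdot\bar{\bf L}+\tfrac12(\w-\bar\w)\cdot(\phi\w-\bar\phi\bar\w).
\]
We treat separately the motion at $\e=0$ and the two terms of order $\e$ in Eqs.~(\ref{bh}).

At $\e=0$ we have $\dot\phi=\g\cdot\uu$ and, for any constant real vector ${\bf b}$,
\begin{equation}
\frac d{dt}(\phi\,{\bf b}\cdot\w)=\frac m{\varrho^3}{\bf L}\cdot(\w\times{\bf b}),\qquad \dot{\bf L}=-\frac m{2\bar\varrho^3}\w\times\bar\w .
\label{id}
\end{equation}
Both $\uu\cdot(\ba\times\uu)$ and $\g\cdot(\ba\times\x)$ vanish, so $\dot\Lambda_0=0$. Writing $\w\times\bar\w=-2i\,\bar\w\times\ba$ in Eqs.~(\ref{id}) gives $\dot{\bf L}\cdot\bar{\bf L}=i\,d(\bar\phi\,\ba\cdot\bar\w)/dt$. Adding the conjugate shows that $\dot C_0=0$.

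Next take the term ${\bf k}=-2\e\,\uu\times\im\g$ in $\dot\uu$. By Eqs.~(\ref{id}), its contribution to $\dot\Lambda_0$ is
\begin{equation}
{\bf k}\cdot(\ba\times\x)=-2\e\im[(\uu\times\g)\cdot(\ba\times\w)]=2\e\frac d{dt}\im(\phi\,\ba\cdot\w).
\label{c1}
\end{equation}
We also have ${\bf k}\cdot\uu=0$ and $\bar\w\cdot{\bf k}=i\e\,\bar\w\cdot(\uu\times\g)=2\e m\Lambda_0/\varrho^3$. Its contribution to $\dot C_0$ is therefore
\begin{equation}
-2\re[(\w\cdot\uu)(\bar\w\cdot{\bf k})]=4\e\Lambda_0\dot U=4\e\frac d{dt}\re(\phi\,\ba\cdot{\bf L}).
\label{c2}
\end{equation}

Finally take the term ${\bf n}=\e\,\sg\times\bar\g=\e m\,\bar\w\times\sg/\bar\varrho^3$ in $\dot\w$. Its contribution to $\dot\Lambda_0$ is
\begin{equation}
\im({\bf n}\cdot\bar{\bf L})=-\e\frac d{dt}\im(\phi\,\sg\cdot\w).
\label{c3}
\end{equation}
Its contribution to $\dot C_0$ is $2\re({\bf n}\cdot\partial_\w C_0)$. Using ${\bf n}\cdot\bar\w=0$ and then Eqs.~(\ref{id}), we find
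\begin{align*}
{\bf n}\cdot\partial_\w C_0&=-({\bf n}\cdot\uu)(\bar\w\cdot\uu)+\tfrac12\phi\left(1+\frac{\w\cdot\bar\w}{\varrho^2}\right)\w\cdot{\bf n}\\
&=-\e\frac d{dt}(\bar\phi\,\sg\cdot\bar{\bf L})+\frac{\e m^2}{2|\varrho|^6}\left(\varrho^2+\bar\varrho^2+\w\cdot\bar\w\right)\sg\cdot(\w\times\bar\w).
\end{align*}
The last term is purely imaginary, so the contribution is
\begin{equation}
-2\e\frac d{dt}\re(\phi\,\sg\cdot{\bf L}).
\label{c4}
\end{equation}

The time derivatives of the explicit $O(\e)$ terms in Eqs.~(\ref{LC}) cancel the sum of (\ref{c1}) and (\ref{c3}), and the sum of (\ref{c2}) and (\ref{c4}), respectively. This proves that $\dot\Lambda$ and $\dot C$ are $O(\e^2)$.

\section{Comparison with known limits}
\label{app:check}

\subsection{Circular orbits with aligned spins}

For black holes with all spins along $\z$, Eqs.~(\ref{IK}) become, up to constants,
\[
I=\mu\left(1+\tfrac43\e\omega\sigma\right)\x\odot\x,\qquad K=2\mu\tilde d\,\x\odot\z,\qquad \tilde d=d+\e\omega\left(\tfrac23ad-sd-\tfrac23\Delta r^2\right).
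\]
To linear order in spin, Eq.~(\ref{force}) then gives the tangential acceleration
\begin{align*}
&-\tfrac{32}5\e^5\mu r^3\omega^5\left[1+\e\omega\left(\tfrac53\sigma-\tfrac1{12}\Delta d\right)\right]\\
&\qquad=-\tfrac{32}5\e^5\mu\,m^{5/2}r^{-9/2}\left[1-\e\omega\left(\tfrac{61}{12}s+\tfrac{23}4\sigma\right)\right],
\end{align*}
where we used Eq.~(\ref{kepler}) and $\Delta d=s-\sigma$. The same expression follows from Will's 2.5PN acceleration together with his spin-orbit reaction term in the covariant spin supplementary condition (Appendix B of Ref.~\cite{will}).

To all orders in spin, Eq.~(\ref{Edot}) gives
\begin{equation}
{\cal F}=\tfrac{32}5\e^5\mu^2\omega^6\left[r^4\left(1+\tfrac83\e\omega\sigma\right)+\tfrac1{16}r^2\tilde d^{\,2}\right].
\label{flux}
\end{equation}
At fixed $\omega$ this is a polynomial of degree five in the spins, as found in Ref.~\cite{ssv}. Its cubic part, relative to the nonspinning flux, is
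\[
-\e\omega\,(\omega^2/m)^{2/3}\left(\tfrac23a^3+\tfrac{13}6\Delta a^2d+\tfrac1{12}ad^2+\tfrac1{24}\Delta d^3\right),
\]
in agreement with Ref.~\cite{marsat}.

\subsection{Slightly inclined orbits about a Kerr black hole}

Let $m_2\ll m_1$ and $\ba_2=0$, so that $\sg=0$, $\bs=\bd=\ba$ and $\Delta=1$. The precession of the large hole must be retained in the term $-m\,\ba\odot\ba$ of $I$. We write $m\ba=\e({\bf J}-\mu\,\x\times\vv)$, where ${\bf J}$ is constant and commutes with $H$, $\Lambda$ and $C$. Up to constants,
\[
I=\mu\left[\x\odot\x+2\e\,\ba\odot(\x\times\vv)\right],\qquad
K=\mu\left[2\,\x\odot\ba-\tfrac43\e\,\x\odot(\x\times\vv)+\tfrac23\e\,\ba\odot(\ba\times\vv)\right].
\]

Put $l=\Lambda/a$ and ${\cal E}=H/\mu$. The specific Carter constant is $Q=C-l^2-2a^2{\cal E}$. For small inclination, $Q=2j\Upsilon$, where $j$ is the specific polar action and $\Upsilon^2=l^2-2a^2{\cal E}$. With $\alpha=\e a\omega$ and $b=a^2/R^2$, circular orbits have
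\[
l=\sqrt{mR}\,[1+b-\alpha(3+b)],\qquad \Upsilon^2=mR\,[1+3b-6\alpha(1+b)].
\]
Linearizing Eqs.~(\ref{bh}) gives the vertical motion $\zeta=Z\cos\vartheta$, with
\[
\dot\vartheta=\nu\omega,\qquad \nu^2=1+3b-4\alpha,\qquad j=\tfrac12\nu\omega Z^2 .
\]

At order $Z$, the moment $I$ has two harmonics, with phases $\varphi\pm\vartheta$ and squared norms $\frac12\mu^2r^2Z^2[1-2\alpha(1\mp\nu)]$. The moment $K$ contains $2\mu\zeta\,(a-\e\omega r^2)\,\z\odot\z$. Its other harmonics at this order are $O(\e)$, and their squares are negligible. Equation (\ref{master}), with $\{\mu j,\Q\}=-\partial_\vartheta\Q$, gives
\begin{equation}
\frac{\langle\dot j\rangle}j=-\tfrac15\e^5\mu\omega^4\left\{r^2\left[10+20\nu^2+2\nu^4+16\alpha(\nu^4-1)\right]+\tfrac83\nu^4(a^2-2\alpha r^2)\right\}.
\end{equation}

Equation (\ref{flux}) supplies $\dot{\cal E}=\omega\dot l=-{\cal F}/\mu$, and hence $\dot\Upsilon/\Upsilon=(l-a^2\omega)\dot l/\Upsilon^2$. In units of $-\frac{32}5\e^5\mu m^2/R^4$, the two rates are, through fourth order in spin,
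\begin{align*}
\langle\dot j\rangle/j&=1-\tfrac{43}6\alpha+\tfrac{10}3b-\tfrac{50}3\alpha b+\tfrac{53}{16}b^2,\\
\dot\Upsilon/\Upsilon&=1-\tfrac{25}{12}\alpha-\tfrac{15}{16}b-\tfrac{121}{12}\alpha b+\tfrac{31}8b^2 .
\end{align*}
Adding them, and writing $Q=l^2\sin^2\iota$ for small $\iota$, we find
\begin{equation}
\langle\dot Q\rangle=-\frac{64}5\e^5\mu\frac{m^3}{R^3}\sin^2\iota\left[1-\frac{85}8\alpha+\frac{307}{96}b-\frac{605}{16}\alpha b+\frac{671}{96}b^2+\dots\right].
\end{equation}
The terms linear and quadratic in spin agree with black-hole perturbation theory, Eq.~(34) of Ref.~\cite{sago}, in the limit of zero eccentricity and small inclination. The cubic and quartic terms lie beyond the order printed there, and we have not compared them.

\begin{thebibliography}{99}
\bibitem{will} C. M. Will, Phys. Rev. D {\bf 71}, 084027 (2005), gr-qc/0502039.
\bibitem{wangwill} H. Wang and C. M. Will, Phys. Rev. D {\bf 75}, 064017 (2007), gr-qc/0701047.
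\bibitem{wszs} H. Wang, J. Steinhoff, J. Zeng, and G. Sch\"afer, arXiv:1109.1182.
\bibitem{maia1} N. T. Maia, C. R. Galley, A. K. Leibovich, and R. A. Porto, arXiv:1705.07934.
\bibitem{maia2} N. T. Maia, C. R. Galley, A. K. Leibovich, and R. A. Porto, arXiv:1705.07938.
\bibitem{morras} G. Morras, arXiv:2612.17539.
\bibitem{aligned} {\em Incorporating spin corrections to the relative dynamics of a gravitational two-body system: harmonic-coordinate radiation reaction in the aligned-spin case}, arXiv:2612.33209.
\bibitem{bft} L. Blanchet, G. Faye, and D. Trestini, arXiv:2407.18295; L. Blanchet, G. Faye, E. Seraille, and D. Trestini, arXiv:2601.06743.
\bibitem{vs} J. Vines and J. Steinhoff, Phys. Rev. D {\bf 97}, 064010 (2018), arXiv:1606.08832.
\bibitem{marsat} S. Marsat, Class. Quantum Grav. {\bf 32}, 085008 (2015), arXiv:1411.4118.
\bibitem{ssv} N. Siemonsen, J. Steinhoff, and J. Vines, arXiv:1712.08603.
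\bibitem{amplitudes} F. Alessio and P. Di Vecchia, arXiv:2203.13272; R. Aoude, K. Haddad, C. Heissenberg, and A. Helset, arXiv:2310.05832; A. Elkhidir, M. Sergola, and P. Vives Matasan, arXiv:2610.37603.
\bibitem{levi} M. Levi and J. Steinhoff, J. High Energy Phys. 09 (2015) 219, arXiv:1501.04956.
\bibitem{racine} T. Damour, Phys. Rev. D {\bf 64}, 124013 (2001); \'E. Racine, Phys. Rev. D {\bf 78}, 044021 (2008).
\bibitem{willcarter} B. Carter, Phys. Rev. {\bf 174}, 1559 (1968); C. M. Will, Phys. Rev. Lett. {\bf 102}, 061101 (2009).
\bibitem{tanay} S. Tanay, L. C. Stein, and J. T. G\'alvez Ghersi, arXiv:2012.06586; D. Podr\'apsk\'y and V. Witzany, arXiv:2612.29344.
\bibitem{hidden} R. R\"udiger, Proc. R. Soc. London A {\bf 375}, 185 (1981) and {\bf 385}, 229 (1983); D. Akpinar {\em et al.}, arXiv:2508.10761; C. de Firmian and J. Vines, arXiv:2602.18790; S. Kim and S. Lee, arXiv:2604.26544.
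\bibitem{ramond} P. Ramond, arXiv:2611.31200.
\bibitem{ross} A. Ross, Phys. Rev. D {\bf 85}, 125033 (2012).
\bibitem{galley} C. R. Galley and A. K. Leibovich, Phys. Rev. D {\bf 86}, 044029 (2012).
\bibitem{nj} E. T. Newman and A. I. Janis, J. Math. Phys. {\bf 6}, 915 (1965). For complex positions as phase-space variables, see J.-H. Kim, arXiv:2309.11886.
\bibitem{kidder} L. E. Kidder, Phys. Rev. D {\bf 52}, 821 (1995).
\bibitem{prr} R. A. Porto, A. Ross, and I. Z. Rothstein, arXiv:1007.1312; A. Boh\'e, G. Faye, S. Marsat, and E. K. Porter, arXiv:1501.01529.
\bibitem{hangup} C. O. Lousto and Y. Zlochower, Phys. Rev. Lett. {\bf 107}, 231102 (2011).
\bibitem{thorne} K. S. Thorne, Rev. Mod. Phys. {\bf 52}, 299 (1980).
\bibitem{zengwill} J. Zeng and C. M. Will, arXiv:0704.2720.
\bibitem{di} T. Damour and B. R. Iyer, Phys. Rev. D {\bf 43}, 3259 (1991).
\bibitem{sago} N. Sago and R. Fujita, arXiv:1505.01600.
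\end{thebibliography}

\end{document}
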